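\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}{\operatorname{mod}}
\numberwithin{equation}{section}

\begin{document}

\title{Round Sierpi\'nski carpet Julia sets with a dense critical orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quadratic rational maps whose Julia sets are quasisymmetrically equivalent to round Sierpi\'nski carpets, although a critical orbit is dense in the Julia set. The Fatou components are uniformly as round and as well separated as one wishes, and the maps are Collet--Eckmann with arbitrarily slow recurrence. They are limits of maps with the same dynamical properties whose carpet Julia sets are not equivalent to any round carpet. Hence the $\omega$-limit sets of the critical points do not determine whether a carpet Julia set can be uniformized. This answers negatively a question of Qiu, Yang and Zeng, who had settled it positively for semi-hyperbolic maps.
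\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 30C62, 30L10}
\keywords{Sierpi\'nski carpet; Julia set; quasisymmetric uniformization; recurrent critical point}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Uniformization of carpet Julia sets}

A homeomorphism $\xi$ between metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\vartheta$ of $[0,\infty)$ such that $d(x,y)\le t\,d(x,z)$ implies $d(\xi(x),\xi(y))\le\vartheta(t)\,d(\xi(x),\xi(z))$. A \emph{Sierpi\'nski carpet} is a nowhere dense compact subset of $\EC$ whose complementary components are Jordan domains with disjoint closures and with diameters tending to zero. The boundaries of these domains are the \emph{peripheral circles}. The carpet is \emph{round} if all of them are round.

Bonk \cite[Corollary 1.2]{Bon11} proved that a carpet is quasisymmetrically equivalent to a round one if its peripheral circles are uniform quasicircles and are \emph{uniformly relatively separated}. The second condition means that the distance between any two of them is at least a fixed multiple of the smaller diameter. Bonk, Lyubich and Merenkov \cite{BLM16} verified both conditions for subhyperbolic carpet Julia sets, and used the round model to prove rigidity theorems.

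Qiu, Yang and Zeng \cite[(Q2)]{QYZ19} asked which carpet Julia sets have a round model. They showed that Bonk's conditions follow from
\begin{equation}\label{star}
\text{no peripheral circle meets the $\omega$-limit set of a critical point.}
\end{equation}
They also showed that Bonk's conditions are equivalent to \eqref{star} for \emph{semi-hyperbolic} maps, that is, maps with no parabolic cycle and no recurrent critical point in the Julia set \cite[Theorems 1.1 and 1.2]{QYZ19}. In \cite[\S3.3]{QYZ19} they asked whether uniform relative separation forces the critical orbits in the Julia set to stay away from the peripheral circles, and proved it in the semi-hyperbolic case.

Since then the uniformization problem has been solved for McMullen maps with positive parameter \cite{QYY18}. Luo and Ntalampekos \cite{LN26} solved it for all geometrically finite rational maps, using the characterization of Schottky sets in \cite{Nta25}. None of these results covers a recurrent critical orbit that accumulates on a peripheral circle.

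There is good reason to expect \eqref{star} to be necessary. Suppose that a critical orbit passes very close to a Fatou component, and that a definite neighborhood can be pulled back along the orbit with bounded degree. Then two Fatou components nearly touch at the critical point, at a definite angle, and round disks cannot do this. Moreover, for polynomials good geometry does exclude recurrence. By the theorem of Carleson, Jones and Yoccoz \cite{CJY94}, the basin of infinity is a John domain if and only if the polynomial is semi-hyperbolic. This equivalence fails for rational maps. But in the counterexamples known to us, the recurrent critical orbits either lie on the boundaries of Siegel disks \cite{Mih11} or satisfy \eqref{star}.

\subsection{Statement of the main results}

We show that \eqref{star} can fail in the strongest possible way for a carpet with a round model.

\begin{thm}\label{thm-round}
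Let $K>1$ and $M>0$, and let $(\eta_n)$ be positive numbers tending to $0$. There are uncountably many quadratic rational maps $f$, with critical points $0$ and $\infty$ and with $\infty$ periodic, that have the following properties.

$(1)$ The Julia set $J_f$ is a carpet. Every Fatou component is a $K$-quasidisk, and any two of them are separated by an annulus of modulus at least $M$. In particular, $J_f$ is quasisymmetrically equivalent to a round carpet.

$(2)$ The orbit of $0$ is dense in the Julia set: $\omega(0)=J_f$.

$(3)$ There is $C>0$ such that, for all $n\ge1$,
\[
|Df^n(f(0))|\ge C\,(5/4)^n\quad\text{and}\quad\dist_\sigma(f^n(0),0)\ge C\eta_n .
\]
\end{thm}

Thus the critical orbit accumulates at every point of every peripheral circle, and the question of \cite[\S3.3]{QYZ19} has a negative answer. Property (3) shows that the semi-hyperbolic result is sharp. Non-recurrence cannot be replaced by the Collet--Eckmann condition together with any bound, however strong, on the speed of recurrence.

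\begin{thm}\label{thm-nonround}
Each map constructed in Theorem \ref{thm-round} is a limit of quadratic rational maps which have a periodic critical point at $\infty$, satisfy $(2)$ and $(3)$, and whose Julia sets are carpets not quasisymmetrically equivalent to any round carpet.
\end{thm}

The maps of the two theorems have the same critical $\omega$-limit sets, namely a superattracting cycle and the whole Julia set. So no condition on the position of these sets relative to the Fatou components can characterize the carpet Julia sets that have a round model. We do not offer a characterization of another kind.

\subsection{Outline of the proofs and organization of the article}

The obstruction described above disappears if the critical orbit approaches a Fatou component gradually. A pullback along a recurrent critical orbit is, up to small errors, a composition of square roots. Suppose that their branch points move in from infinity along a quasiarc in very small steps. Then, away from the arc, the principal branch of the composition is nearly a M\"obius map, with its pole at the latest branch point. That branch point may be very close to a Fatou component. The M\"obius map sends it far from the component, and does not change the shape of the component.

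We deduce this from the parabolic polynomial $z^2+1/4$ by a quasiconformal deformation. We then realize the square roots one at a time, by perturbing postcritically finite maps. Koebe's theorem controls the infinitely many small Fatou components near the arc. To prevent errors from accumulating, we attach to each pair of components a disk on which later pullbacks are univalent. Baire's theorem completes the construction.

Cascades of Misiurewicz perturbations are a standard way to produce recurrent critical orbits; see for example \cite{Riv05}. Lifting quasiconformal maps through compositions is the usual pullback argument. Square roots composed along an arc also occur in the zipper algorithm for conformal mapping \cite{MR07}.

In \S\ref{sec-dist} we prove the distortion estimates, which involve no dynamics. In \S\ref{sec-family} we introduce the maps and their perturbations. In \S\ref{sec-geom} we control the Fatou components under perturbation. The two theorems are proved in \S\ref{sec-proofs}.

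\subsection{Notations}

$\bullet$ $\D_r=\{|z|<r\}$, $\D=\D_1$, and $B(x,r)=x+\D_r$.

$\bullet$ $J_f$, $F_f$ and $P_f$ are the Julia set, the Fatou set and the postcritical set of $f$, and $f^n$ is the $n$-th iterate.

$\bullet$ $\dist_\sigma$ and $|Df|$ refer to the spherical metric.

$\bullet$ A \emph{$\kappa$-quasidisk} is the image of a round disk under a $\kappa$-quasiconformal homeomorphism of $\EC$.

$\bullet$ $K$, $M$ and $(\eta_n)$ are fixed as in Theorem \ref{thm-round}, and $\beta=\min\{1,\log K\}$.

\section{Some distortion estimates}\label{sec-dist}

\subsection{Guards}

A \emph{pair} $\{W,W'\}$ consists of two domains in $\EC$ that are \emph{equal or disjoint}. If both are Jordan domains, we put
\[
\delta(W,W)=\inf\{\log\kappa: W\text{ is a $\kappa$-quasidisk}\},\qquad
\delta(W,W')=\log^+\frac{3M}{\Mod(W,W')}\quad(W\ne W').
\]
Here $\Mod(W,W')$ is the modulus of the annulus between the closures, and it is $0$ if the closures meet. In all other cases $\delta=\infty$. A $\kappa$-quasiconformal homeomorphism of $\EC$ changes $\delta$ by at most $\log\kappa$.

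\begin{lema}[Extension]\label{lem-ext}
$(1)$ There is an absolute constant $A_0>2$ with the following property. For $0<\tau\le1/A_0$, every conformal embedding $\psi:\D\to\EC$ agrees on $\ol\D_\tau$ with an $e^{A_0\tau}$-quasiconformal homeomorphism of $\EC$. This homeomorphism fixes $\infty$ if $\psi$ omits $\infty$.

$(2)$ For each $\kappa'>1$ there are $\kappa>1$ and $t>0$ such that every $\kappa$-quasiconformal embedding $\D\to\C$ agrees on $\D_t$ with a $\kappa'$-quasiconformal homeomorphism of $\C$.
\end{lema}

\begin{proof}
Normalize $\psi$ to omit $\infty$ and to satisfy $\psi(0)=0$, $\psi'(0)=1$. By Koebe's theorem, $\psi(z)-z=O(\tau^2)$ and $\psi'(z)-1=O(\tau)$ on $\D_{2\tau}$. Cutting off $\psi(z)-z$ between the radii $\tau$ and $2\tau$ gives (1).

For (2), write the embedding as $\psi\circ h_1$, where $\psi$ is conformal and $h_1$ is a $\kappa$-quasiconformal self-map of $\D$ fixing $0$. Extend $h_1$ to $\C$ by reflection. As $\kappa\to1$ we have $|h_1(z)|-|z|\to0$ uniformly on $\D$, so (1) applies.
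\end{proof}

Put $A=\max\{A_0,e^{6\pi M}\}$.

\begin{defi}
A \emph{guard} for $\{W,W'\}$ consists of a conformal embedding $\psi:\D\to\EC$ and a number $\tau\in(0,1)$ satisfying one of the following conditions.

(I) Both members lie in $\psi(\D_\tau)$. The \emph{cost} is then $A\tau+\delta(\psi^{-1}(W),\psi^{-1}(W'))$.

(II) One member lies in $\psi(\D_\tau)$ and the other is disjoint from $\psi(\D)$. The cost is then $A\tau$.

We call $N=\psi(\D)$ the \emph{domain} of the guard. The guard \emph{encloses} the members that lie in $\psi(\D_\tau)$, and it \emph{avoids} a set if $N$ is disjoint from that set.
\end{defi}

\begin{lema}[Properties of guards]\label{lem-guard}
Suppose that $\{W,W'\}$ has a guard with domain $N$ and cost $b\le1$. Let $\eps>0$.

$(1)$ We have $\delta(W,W')\le b$.

$(2)$ Let $G$ be a holomorphic map which is an unbranched covering over $N$. Then any pair formed by a component of $G^{-1}(W)$ and a component of $G^{-1}(W')$ has a guard of cost at most $b$ with domain in $G^{-1}(N)$.

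$(3)$ There is $\kappa=\kappa(\eps)>1$ such that, for each $\kappa$-quasiconformal homeomorphism $h$ of $\EC$, the pair $\{h(W),h(W')\}$ has a guard with domain $h(N)$ and cost at most $b+\eps$.

$(4)$ There are $R_0=R_0(\eps)$ and a guard of cost at most $b+\eps$, enclosing the same members, whose domain $N'\subset N$ has the following property. For each M\"obius map $\mu$ with no zero or pole in $N$, we have $\sup_{N'}|\mu|\le R_0\inf_{N'}|\mu|$.
\end{lema}

\begin{proof}
Note that $\tau\le1/A$. In case (I), statement (1) follows from Lemma \ref{lem-ext}(1). In case (II) we have $\Mod(W,W')\ge\frac1{2\pi}\log A\ge3M$, so $\delta=0$.

For (2), take the lift of $\psi$ whose image contains a lift of an enclosed member. The other lifted member either lies in the same copy of $\psi(\D_\tau)$, or is disjoint from this copy of $N$. The lifted guard is of type (I) or (II) accordingly.

For (3), write $h\circ\psi=\psi_1\circ h_1$ as in the proof of Lemma \ref{lem-ext}(2), and use $\psi_1$. As $\kappa\to1$, both terms of the cost increase by $o(1)$.

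For (4), use $z\mapsto\psi(sz)$ and $\tau/s$ with $s=s(\eps)<1$ close to $1$. Then apply Koebe's theorem to the non-vanishing univalent function $\mu\circ\psi$.
\end{proof}

\begin{lema}[Localization]\label{lem-loc}
Let $\mc H$ be a family of disjoint domains in which every pair has a guard of cost at most $b\le1$ avoiding a set $X$. Let $\mu$ be a M\"obius map whose zero and pole lie in $X$, and put $R=R_0(\eps)^2$. Then each pair $\{W,W'\}$ in $\mc H$ has a guard of cost at most $b+\eps$ avoiding $X$, whose domain $N$ satisfies
\[
R^{-1}\le|\mu(z)/\mu(w)|\le R\qquad(z\in N,\ w\in W).
\]
\end{lema}

\begin{proof}
Shrink all guards by Lemma \ref{lem-guard}(4). Let $N'$ be the domain of the guard of $\{W,W'\}$, and $N''$ the domain of the guard of $\{W,W\}$. If $N'$ meets $N''$, take $N=N'$. Otherwise the first guard encloses $W'$ and not $W$. Then $N''$ misses $W'$, so the second guard is a guard of type (II) for $\{W,W'\}$.
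\end{proof}

In particular, if $W$ comes very close to a point $x\in X$, then the guard can be taken in a small neighborhood of $x$. If $W$ has a point at a definite distance from $x$, then the guard can be taken at a definite distance from $x$. We call this \emph{localizing at $x$}.

\subsection{Towers of quadratic polynomials}

A \emph{tower} of length $k$ is a sequence of polynomials $g_j(z)=z^2+w_j$, $1\le j\le k$. We write
\[
G_j=g_1\circ\dots\circ g_j,\qquad\omega_j=G_j(0).
\]
The finite critical values of $G_j$ are $\omega_1,\dots,\omega_j$. We call $\omega_1,\dots,\omega_k$ the \emph{critical values of the tower}.

A pair $\{W,W'\}$ in $\C$ is \emph{$b$-safe} for the tower if the following holds for $1\le j\le k$. Every pair formed by components of $G_j^{-1}(W)$ and $G_j^{-1}(W')$ has a guard of cost at most $b$ avoiding $\{0,\infty\}$. By Lemma \ref{lem-guard}(2),
\begin{equation}\label{safe}
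\text{a pair with a guard of cost $\le b$ avoiding $\{\omega_1,\dots,\omega_k,\infty\}$ is $b$-safe.}
\end{equation}

Towers can be \emph{deformed}. Let $\Xi=\Xi_0$ be a $\kappa$-quasiconformal homeomorphism of $\C$. Define inductively
\[
g_j'(z)=z^2+\Xi_{j-1}(w_j),\qquad\Xi_j(z)=\sqrt{\Xi_{j-1}(g_j(z))-\Xi_{j-1}(w_j)} .
\]
Each $\Xi_j$ with $j\ge1$ is an odd $\kappa$-quasiconformal homeomorphism of $\C$, and $g_j'\circ\Xi_j=\Xi_{j-1}\circ g_j$. The new tower has critical values $\Xi(\omega_j)$. If $\kappa\le\kappa(\eps)$, then $\Xi$ maps $b$-safe pairs to $(b+\eps)$-safe pairs, by Lemma \ref{lem-guard}(3).

The next proposition is the source of our examples. Put $I=(-\infty,-1]$.

\begin{prop}[Gradual approach]\label{prop-slow}
Let $\phi$ be a quasiconformal homeomorphism of $\C$, and $\gamma=\phi(I)$. Let $S$ be a dense subset of $\gamma$ containing $\phi(-1)$. Let $E\subset\C\sm\gamma$ be compact, and let $b<b'<1$. Then there is a tower whose critical values are distinct points of $S$, with $\omega_k=\phi(-1)$, such that every pair $\{W,W'\}$ contained in $E$ with $\delta(W,W')\le b$ is $b'$-safe.
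\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The parabolic model.} Let $Q(z)=z^2+1/4$ and $x_j=Q^j(0)$. The points $x_j\in[1/4,1/2)$ increase to $1/2$. The numbers $e_k=1/2-x_k$ satisfy $e_{k+1}=e_k-e_k^2$, so $ke_k\to1$.

Let $q(z)=\sqrt{z-1/4}$ be the inverse branch of $Q$ fixing $1/2$. Then $q^j$ is univalent on $\C\sm(-\infty,x_j]$. Put
\[
T_k(z)=1/2+e_kz,\qquad q_{j,k}=T_k^{-1}\circ q^j\circ T_k\quad(0\le j\le k).
\]
The maps $q_{j,k}$ are univalent on $\C\sm I$ and fix $0$ with derivative $1$. So they and their derivatives are locally uniformly bounded. Their Schwarzian derivatives satisfy
\[
\mathrm Sq_{j,k}=e_k^2\sum_{i<j}(\mathrm Sq)(T_k\circ q_{i,k})\,(q_{i,k}')^2=O(ke_k^2)
\]
locally uniformly. Hence every limit of the maps $q_{j,k}$ with $k\to\infty$ is a M\"obius map.

\textbf{Step 2.} \emph{The tower.} Choose a piecewise linear homeomorphism $u_k$ of $\mathbb R$ that fixes $-1$, has slopes in $[1/2,2]$, and moves points by at most $1/k$. Since $S$ is dense, we can also arrange that $\phi(u_k(T_k^{-1}(x_j)))\in S$ for $1\le j\le k$. Put $\phi_k(x+iy)=\phi(u_k(x)+iy)$. The maps $\phi_k$ are uniformly quasiconformal, map $I$ onto $\gamma$, and converge to $\phi$.

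Deform the tower $(Q,\dots,Q)$ of length $k$ by $\Xi=\phi_k\circ T_k^{-1}$. The resulting tower $(g_j)$ has the required critical values $\Xi(x_j)$. We show that it works for large $k$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in $j\le k$.

\textbf{Step 3.} \emph{The principal branch is nearly M\"obius.} The map
\[
\Psi_j=\Xi_j\circ q^j\circ\Xi^{-1}=(\Xi_j\circ T_k)\circ q_{j,k}\circ\phi_k^{-1}
\]
is an inverse branch of $G_j$ on $\C\sm\gamma$, so it is conformal there. Take any sequence of indices $(j,k)$ with $k\to\infty$. Postcompose $\Psi_j$ with an affine map so that the factor $\Xi_j\circ T_k$ fixes $0$ and $1$. Along a subsequence, this factor converges to a quasiconformal homeomorphism $\Xi_\infty$, and $q_{j,k}$ converges to a M\"obius map $\mu$. So the normalized maps $\Psi_j$ converge locally uniformly on $\C\sm\gamma$ to $\Xi_\infty\circ\mu\circ\phi^{-1}$.

This limit is a quasiconformal homeomorphism of the whole sphere. It is conformal off $\gamma\cup\{\infty\}$, which has zero area. Hence it is a M\"obius map.

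It follows that, up to postcomposition with M\"obius maps, $\Psi_j$ tends to the identity in a neighborhood of $E$. By a cutoff, $\Psi_j|_E$ extends to a $(1+o(1))$-quasiconformal homeomorphism of $\EC$. So each pair in the statement satisfies
\begin{equation}\label{principal}
\delta(\Psi_j(W),\Psi_j(W'))\le b+o(1).
\end{equation}

\textbf{Step 4.} \emph{Guards for all branches.} For $j\ge1$ let $N_j^\pm=\Xi_j(B(\pm1/2,1/4))$. These two domains are disjoint and avoid $\{0,\infty\}$. By Step 1, $q^j(\Xi^{-1}(E))\subset B(1/2,O(e_k))$. Since the $\Xi_j$ are uniformly quasiconformal, there are Riemann maps of $N_j^\pm$ under which $\pm\Psi_j(E)$ lies in the image of $\D_\tau$, with $\tau=o(1)$.

By \eqref{principal} and Lemma \ref{lem-ext}(1), the pairs $\{\Psi_j(W),\Psi_j(W')\}$ and $\{-\Psi_j(W),-\Psi_j(W')\}$ have guards of type (I) and cost at most $b+o(1)$. Their domains are $N_j^+$ and $N_j^-$ respectively. A pair with mixed signs has a guard of type (II) with domain $N_j^-$ and cost $o(1)$.

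Now take any pair of components of $G_j^{-1}(W)$ and $G_j^{-1}(W')$ other than the principal pair $\{\Psi_j(W),\Psi_j(W')\}$. Let $i\le j$ be the least index for which its image under $H=g_{i+1}\circ\dots\circ g_j$ is not the principal pair. This image consists of sets $\pm\Psi_i(W)$ and $\pm\Psi_i(W')$, with at least one minus sign. So it has a guard with domain $N_i^-$. If $i=j$, we are done. Otherwise the finite critical values of $H$, which include $H(0)$, are points $\Xi_i(x_l)$. They are not in $N_i^-$, because $x_l>0$. So Lemma \ref{lem-guard}(2) lifts the guard to one that avoids $\{0,\infty\}$.
\end{proof}

\section{Carpet Julia sets near a Latt\`es map}\label{sec-family}

We work in the two-parameter family $f(z)=(z^2+a_1)/(z^2+a_2)$, $a_1\ne a_2$. The critical points are $0$ and $\infty$, and $f$ is a M\"obius function of $z^2$. We use two standard facts.

(F1) The family contains only countably many postcritically finite maps. This is Thurston rigidity \cite{DH93,McM87}, since there are no flexible Latt\`es maps of degree two. Consequently, if all zeros of a holomorphic map from an open set of parameters to $\C^2$ are postcritically finite, then these zeros are isolated. They therefore persist under small perturbations of the holomorphic map.

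(F2) A compact forward invariant hyperbolic set moves holomorphically, compatibly with the dynamics, over a neighborhood of the given parameter \cite[\S1]{Shi98}. A holomorphic motion, restricted to complex lines through the base point, extends to the sphere \cite{Slo91}. The resulting homeomorphisms tend to the identity, and their dilatations tend to $1$, as the parameter tends to the base point.

\subsection{An invariant graph}

Let $\pi:\C\to\EC$ be the quotient by the maps $u\mapsto\pm u+\nu$, $\nu\in\Z[i]$. Let $L$ be the quadratic Latt\`es map induced by $u\mapsto(1+i)u$. Its critical points are $\pi((1\pm i)/4)$. Its critical values $\pi(1/2)$ and $\pi(i/2)$ are mapped by $L^2$ to the repelling fixed point $p_0=\pi(0)$. We normalize $\pi$ so that $L$ belongs to our family.

The point $p=\pi((2-i)/5)$ is fixed, with multiplier $-(1+i)$. Let $\Gamma$ be the projection of the four lines through $(2-i)/5$ with directions $1$, $i$ and $1\pm i$. It is a connected finite graph with $L(\Gamma)=\Gamma$.

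These lines miss $\frac14\Z[i]$. So $\Gamma$ contains no critical or postcritical point, and it is a hyperbolic set. The lines $\operatorname{Im}u\equiv\pm1/5\pmod 1$ project into $\Gamma$, so $\Gamma$ separates the two critical values. The iterate $L^8$ acts on each of the four lines as multiplication by $16$. Hence the iterated preimages of $p$ are dense in $\Gamma$.

Let $\mc A$ be a small ball of parameters around $L$. For $f\in\mc A$ we keep the names $\Gamma$ and $p$ for the continuations given by (F2). Let $\lambda$ be the multiplier of $p$; we may assume $|\lambda|>4/3$. Let $\Phi=\Phi_f:\C\to\EC$ be the Poincar\'e function:
\[
\Phi(0)=p,\qquad\Phi'(0)=1,\qquad\Phi(\lambda z)=f(\Phi(z)).
\]
It depends holomorphically on $f$. For $f=L$ the zeros of $\Phi$ are simple, since $0$ is not postcritical. Fix one of them and continue it as a simple zero $\zeta=\zeta_f$. Put
\[
X=X_f=\Gamma\cup\{\Phi(\lambda^{-j}\zeta):j\ge0\}.
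\]
This set is compact, and $f(X\sm\{0\})\subset X$. If $\mc A$ is small, then $\Gamma$ separates the critical values, and $X$ contains neither $\infty$ nor a critical value. In particular the points $\Phi(\lambda^{-j}\zeta)$ are distinct, and $0$ is isolated in $X$.

The graph $\Gamma$ contains a short quasiarc which starts at $p$ and is mapped into itself by the local inverse of $f^8$. Its copies in the linearizing coordinate, scaled by the powers of $\lambda^8$, increase to a ray $\mc R$ from $0$ to $\infty$. This ray has bounded turning, and
\[
\lambda^8\mc R=\mc R,\qquad\Phi(\mc R)\subset\Gamma .
\]

\subsection{The starting map}

We say that $f\in\mc A$ is \emph{$b$-good} if every pair of Fatou components has a guard of cost at most $b$ avoiding $X$.

\begin{lema}[A map with tiny Fatou components]\label{lem-base}
There are $f_0\in\mc A$, an integer $m$ and a round disk $D\ni\infty$ with the following properties.

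$(1)$ The point $\infty$ has period $m$, and $0$ is eventually mapped to $p$.

$(2)$ The iterate $f_0^m$ has a quadratic-like restriction $D'\to D$ around $\infty$. Its filled Julia set is $\ol U$, where $U$ is the Fatou component containing $\infty$, and $U$ is a Jordan domain. The set $\ol D$ is disjoint from $X$ and from $f_0^j(\ol U)$ for $0<j<m$.

$(3)$ The map $f_0$ is $(\beta/2)$-good.
\end{lema}

\begin{proof}
Choose backward orbits $(s_n)$ of $p$ and $(s_n')$ of $\infty$ under $L$ that converge to $p_0$. They meet no critical value, so they continue holomorphically over a fixed neighborhood of $L$. Pull them back by the local inverses of $f^2$ near the two critical values of $L$. This gives holomorphic functions $y_n(f)$ and $y_n'(f)$, which converge uniformly to preimages of the continuation of $p_0$. By (F1), for large $n$ the equations
\[
f(0)=y_n(f),\qquad f(\infty)=y_n'(f)
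\]
have a solution $f$, and these solutions tend to $L$. They satisfy (1) with $m=n+3$.

There is a round disk $D_1\ni\infty$, independent of $n$, which misses $X$, the orbit of $0$, and the points $f^j(\infty)$ with $0<j<m$. Fix a round disk $D\ni\infty$ with $\ol D\subset D_1$. The disk $D_1$ contains no critical value of $f^{m-1}$, and $|Df^{m-1}(f(\infty))|\to\infty$. So $f^m$ has a quadratic-like restriction $D'\to D$ with $\diam_\sigma D'\to0$.

By Koebe's theorem, these restrictions converge to $z^2$ after rescaling in the coordinate $1/z$. By (F2), $U$ is a $(1+o(1))$-quasidisk. For $0<j<m$, the set $f^j(\ol U)$ is the image of $\ol U$ under an inverse branch of $f^{m-j}$ on $D_1$. These branches omit $\Gamma$, so they form a normal family. Hence $f^j(\ol U)$ is small, and it misses $\ol D$. This proves (2).

Let $W$ be a Fatou component, and let $l=l(W)$ be the least integer with $f^l(W)=U$. Pull $D$ back along the orbit of $W$, and let $N_W\supset W$ be the result. No pullback contains $0$. Suppose that the pullback at a time $i<l$ contains $\infty$. Then it is an iterated preimage of $D$ under the quadratic-like map. This forces $f^i(W)=U$, a contradiction. So $f^l:N_W\to D$ is conformal, and $N_W$ is the domain of a guard for $\{W,W\}$ of cost $o(1)$. It avoids $X$, because the orbits of points of $X$ miss $D$.

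Finally let $W'\ne W$ with $l(W')\le l(W)$. Then $f^l(W')$ is periodic. If $W'$ met $N_W$, then (2) would give $f^l(W')=U$, and hence $W'=W$. So $N_W$ is also the domain of a guard of type (II) for $\{W,W'\}$. We take $n$ large.
\end{proof}

Let $\mc A_0$ be an open ball around $f_0$ with $\ol{\mc A}_0\subset\mc A$. We take it so small that Lemma \ref{lem-base}(2) holds for all $f\in\ol{\mc A}_0$ with $f^m(\infty)=\infty$. Put
\[
c(f)=\inf_{n\ge1}\min\bigl\{(4/5)^n|Df^n(f(0))|,\ \dist_\sigma(f^n(0),0)/\eta_n\bigr\}.
\]
Then $c(f_0)>0$. Let $\mc M$ be the set of $f\in\mc A_0$ such that $f^m(\infty)=\infty$, the point $0$ is eventually mapped to $p$, and $c(f)>c(f_0)/2$.

\begin{lema}[Carpets]\label{lem-carpet}
Every $f\in\ol{\mc M}$ satisfies Theorem \ref{thm-round}$(3)$. Moreover $0\in J_f$, and all Fatou components are iterated preimages of $U$. If the orbit of $0$ misses $\ol U$, then $J_f$ is a carpet.
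\end{lema}

\begin{proof}
We have $c(f)\ge c(f_0)/2$. So $0\in J_f$, and there is no other attracting cycle and no parabolic cycle. Thus $f$ is a Collet--Eckmann map. By \cite{PRS03}, the pullbacks of small disks centered in $J_f$ shrink exponentially, which excludes rotation domains.

Suppose that the orbit of $0$ misses $\ol U$. Then the only possible critical value of $f^n$ in $\ol U$ is $\infty$. So the components of $f^{-n}(U)$ are Jordan domains with disjoint closures. The periodic components also have disjoint closures, by Lemma \ref{lem-base}(2). Hence all Fatou components are Jordan domains with disjoint closures, and $J_f$ is connected. A connected Julia set with exponentially shrinking pullbacks is locally connected \cite[Theorem 2]{Mih11}. So the diameters of the Fatou components tend to zero \cite[\S19]{Mil06}.
\end{proof}

In particular $J_f$ is a carpet for $f\in\mc M$. Its peripheral circles contain no point of $X$, and no point of the orbit of $0$.

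\subsection{Quasiarcs in the linearizing plane}

Let $f\in\mc M$. Since $f$ is postcritically finite, the pullbacks of a small disk away from the cycle of $\infty$ shrink to points. By the functional equation, $\Phi$ is therefore a branched covering over the complement of that cycle, branched only over $P_f$.

The \emph{track} of $\omega\in\C$ is the sequence $\Phi(\lambda^j\omega)$, $j\in\Z$. We call $\omega$ \emph{admissible} if its track avoids $0$ and equals $p$ for large $j$. This holds whenever the track contains an iterated preimage of $p$ lying in $\Gamma\sm P_f$. So admissible points are dense in $\Phi^{-1}(J_f)$, and in every arc of $\Phi^{-1}(\Gamma)$.

\begin{lema}[A quasiarc to any target]\label{lem-arc}
Let $f\in\mc M$, and let $O$ be an open set meeting $J_f$. There is a quasiconformal homeomorphism $\phi$ of $\C$ such that $\gamma=\phi(I)$ lies in $\Phi^{-1}(\Gamma)$, the set $\gamma\sm\mc R$ is bounded, and $\phi(-1)$ is admissible with a track that meets $O$.
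\end{lema}

\begin{proof}
The graphs $\Gamma_n=f^{-n}(\Gamma)$ increase with $n$. If $\Gamma_n$ is connected, then each complementary component is simply connected and contains at most one critical value. The components of its preimage are then simply connected, so $\Gamma_{n+1}$ is connected. Thus all $\Gamma_n$ are connected.

For large $n$ we can therefore join $p$ to a point of $O$ by an arc in $\Gamma_n$. Lift this arc by $\Phi$, starting at $0$, and multiply by $\lambda^n$. We get an arc in $\Phi^{-1}(\Gamma)$ from $0$ to a point $\omega$ whose track meets $O$. Follow it from $\omega$ until it first meets $\mc R$, and then follow $\mc R$ to infinity. This defines $\gamma$. Shortening $\gamma$ slightly makes its endpoint admissible.

Near each of its points, $\Phi^{-1}(\Gamma)$ is a quasiconformal image of finitely many segments issuing from one point. So $\gamma$ has locally bounded turning. It agrees with $\mc R$ near infinity, so $\gamma\cup\{\infty\}$ has bounded turning. By Rickman's theorem \cite{Ric66}, such an arc is the image of a segment under a quasiconformal homeomorphism of the sphere.
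\end{proof}

\subsection{Moving the critical value}

Let $f\in\mc M$. Put $v=f(0)$, and choose $\ell$ with $f^\ell(0)=p$. The map $\chi=\Phi^{-1}\circ f^{\ell-1}$ is a conformal chart near $v$ with $\chi(v)=0$. For admissible $\omega$ and large $n$, put
\[
y_n(\omega)=\chi^{-1}(\lambda^{-n}\omega).
\]
The orbit of $y_n(\omega)$ shadows that of $v$ for $\ell-1$ steps. It then follows the track of $\omega$ from the index $-n$ on.

A Fatou component is called \emph{$r$-free} if it and all its forward images miss $\D_r$.

\begin{lema}[Perturbation]\label{lem-pert}
Let $f\in\mc M$, and let $\omega$ be admissible. Let $r>0$ be so small that $\ol\D_r$ misses $X\sm\{0\}$, the orbit of $v$, the track of $\omega$, and the closures of the periodic Fatou components. Let $Z$ be the set of points of $J_f$ whose orbits miss $\D_{r/2}$. For large $n$ there are $f_n\in\mc M$ and quasiconformal homeomorphisms $h_n$ of $\EC$ with the following properties.

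$(1)$ We have $f_n\to f$ and $h_n\to\mathrm{id}$, and the dilatation of $h_n$ tends to $1$.

$(2)$ We have $h_n(X_f)=X_{f_n}$, and $h_n\circ f=f_n\circ h_n$ on $Z$.

$(3)$ We have $f_n(0)=h_n(y_n(\omega))$.

$(4)$ The map $h_n$ sends each $(r/2)$-free Fatou component of $f$ onto a Fatou component of $f_n$. Every $r$-free Fatou component of $f_n$ arises in this way.
\end{lema}

\begin{proof}
The set $Z$ is compact, forward invariant and free of critical points. It is hyperbolic by Ma\~n\'e's theorem \cite{Man93}. It contains $\Gamma$, $v$, and $y_n=y_n(\omega)$ for large $n$. Let $h_g$ be its holomorphic motion, for parameters $g$ near $f$. The points of $X_g\sm\Gamma$ are distinct, and they do not lie in $h_g(Z)$ because their orbits hit $0$. So we can add them to the motion.

The holomorphic maps
\[
g\mapsto\bigl(g(0)-h_g(y_n),\ 1/g^m(\infty)\bigr)
\]
converge to the same map with $v$ in place of $y_n$. The limit vanishes at $f$, and all its zeros are postcritically finite. By (F1) the approximating maps have zeros $f_n\to f$. Let $h_n$ be the extension of $h_{f_n}$ given by (F2). Then (1)--(3) hold, and $f_n$ eventually maps $0$ to $p$.

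We check that $c(f_n)>c(f_0)/2$. Each term in the definition of $c(f)$ is continuous in the parameter, so only large times matter. The orbit of $f_n(0)$ stays a fixed distance from both critical points. Except at a bounded number of times, it lies in a neighborhood of $p$ on which $|Df_n|>1.3$. So both ratios in the definition of $c(f_n)$ tend to infinity with the time, uniformly in $n$. Hence $f_n\in\mc M$.

We prove (4) by induction on the number of steps needed to reach the cycle. The curve $h_n(\partial U)$ is invariant under the quadratic-like restriction of $f_n^m$, so it is the Julia set of that restriction. This settles the periodic components.

Let $W$ be $(r/2)$-free, and suppose that $h_n(f(W))$ is a Fatou component of $f_n$. Since $\partial W\subset Z$, the curve $h_n(\partial W)$ bounds a component of $f_n^{-1}(h_n(f(W)))$. That component is the side of the curve not containing $\Gamma$, so it is $h_n(W)$.

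Conversely, let $W'$ be $r$-free for $f_n$, and suppose that $f_n(W')=h_n(W_1)$ with $W_1$ an $(r/2)$-free component of $f$. The set $f_n(W')$ misses $f_n(\D_r)$. So by (1), $W_1$ misses $f(\D_{r/2})$ once $n$ exceeds a bound independent of $W'$. Hence all components of $f^{-1}(W_1)$ are $(r/2)$-free. Their images under $h_n$ exhaust the components of $f_n^{-1}(h_n(W_1))$, and $W'$ is one of these.
\end{proof}

\section{Geometry of the Fatou components under perturbation}\label{sec-geom}

For $f\in\mc M$, let $\mc H_f$ be the family of components of $\Phi^{-1}(F_f)$. It is invariant under multiplication by $\lambda$.

\subsection{A tower adapted to the map}

\begin{lema}[Guards in the linearizing plane]\label{lem-plane}
Let $f\in\mc M$ be $b$-good with $b<1$, and let $\eps>0$. Then every pair in $\mc H_f$ has a guard of cost at most $b+\eps$ avoiding $\mc R\cup\{\zeta,\infty\}$.
\end{lema}

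\begin{proof}
Let $\Delta$ be a disk around $0$ on which $\Phi$ is univalent, and localize at $p$. The Fatou components that meet a small neighborhood of $p$ lie in $\Phi(\Delta)$. So do guards of cost at most $b+\eps$ for their pairs.

Given a pair in $\mc H_f$, the map $z\mapsto\Phi(\lambda^{-8n}z)$ carries it to such a pair when $n$ is large. This map sends $\mc R\cup\{\zeta\}$ into $X$. Pull the guard back to $\lambda^{8n}\Delta$.
\end{proof}

Let $O$ be an open set. We say that a tower is \emph{$(b,O)$-adapted} to $f\in\mc M$ if the following conditions hold:

$\bullet$ its critical values $\omega_1,\dots,\omega_k$ are distinct and admissible;

$\bullet$ the track of $\omega_k$ meets $O$;

$\bullet$ every pair in $\mc H_f$ is $b$-safe.

\begin{prop}[Existence of an adapted tower]\label{prop-start}
Let $f\in\mc M$ be $b$-good, let $b<b'<\beta$, and let $O$ be an open set meeting $J_f$. Then some tower is $(b',O)$-adapted to $f$.
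\end{prop}

\begin{proof}
Put $\eps=(b'-b)/2$, and take $\gamma$ from Lemma \ref{lem-arc}. For a large $R_1$ and a small $t>0$, consider the compact set
\[
E=\{z\in\C:|z|\le R_1,\ \dist_\sigma(\Phi(z),\Gamma)\ge t\}\subset\C\sm\gamma .
\]
We claim that each pair $\{V,V'\}$ in $\mc H_f$ that is not contained in $E$ has a guard of cost at most $b'$ avoiding $\gamma\cup\{\infty\}$. Suppose that $z\in V\sm E$.

\textbf{Case 1:} $|z|>R_1$. Take the guards of Lemma \ref{lem-plane}, and apply Lemma \ref{lem-loc} with $\mu(z)=z$. We get a guard avoiding $\mc R\cup\{\infty\}$ and $\D_{R_1/R}$. If $R_1$ is large, it avoids $\gamma$.

\textbf{Case 2:} $\dist_\sigma(\Phi(z),\Gamma)<t$. Consider the pair of Fatou components containing $\Phi(V)$ and $\Phi(V')$. Localize at a point of $\Gamma$ nearest to $\Phi(z)$. We get a guard that avoids $\Gamma$ and lies within distance $O(Rt)$ of it. If $t$ is small, the guard also avoids the finite set $P_f\sm\Gamma$. So $\Phi$ is an unbranched covering over its domain. By Lemma \ref{lem-guard}(2), it lifts to a guard for $\{V,V'\}$ avoiding $\Phi^{-1}(\Gamma)\supset\gamma$.

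This proves the claim. By Lemmas \ref{lem-plane} and \ref{lem-guard}(1), all pairs in $\mc H_f$ have $\delta\le b+\eps$. Apply Proposition \ref{prop-slow}, with $S$ the set of admissible points of $\gamma$. The pairs contained in $E$ are $b'$-safe for the resulting tower. All other pairs are $b'$-safe by the claim and \eqref{safe}.
\end{proof}

\subsection{Realizing one polynomial of the tower}

\begin{prop}[Inductive step]\label{prop-step}
Let $b<b'<\beta$. Suppose that $f\in\mc M$ is $b$-good and has a $(b,O)$-adapted tower $(g_1,\dots,g_k)$. Then there are $b'$-good maps $f'\in\mc M$ arbitrarily close to $f$ with the following property. If $k=1$, the orbit of $0$ under $f'$ meets $O$. If $k\ge2$, then $f'$ has a $(b',O)$-adapted tower of length $k-1$.
\end{prop}

\begin{proof}
Put $\eps=(b'-b)/4$. Let $R$ be as in Lemma \ref{lem-loc}, and let $\kappa'=\kappa(\eps)^{1/2}$.

\textbf{Step 1.} \emph{The perturbation.} We choose radii $r_0>r_1>r_2>r$ in this order.

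$\bullet$ The disk $\ol\D_{2r_0}$ misses $X\sm\{0\}$, the orbit of $v$, the tracks of $\omega_1,\dots,\omega_k$, and the closures of the periodic Fatou components. Its image under $f$ lies in the domain of $\chi$. The branch of $\Phi^{-1}$ sending $0$ to $\zeta$ is defined on it.

$\bullet$ We put $r_1=tr_0$, where $t<1$ is given by Lemma \ref{lem-ext}(2) for $\kappa'$.

$\bullet$ Every Fatou component of $f$ that meets $f(\D_{2r_2})$ lies in $f(\D_{r_1/2})$. This holds for small $r_2$, since $J_f$ is a carpet and $v$ lies on no peripheral circle.

$\bullet$ We put $r=r_2/R$.

Apply Lemma \ref{lem-pert} with $\omega=\omega_1$, and write $f'=f_n$ and $h=h_n$. The integer $n$ will be large. Then the postcritical set of $f'$ misses $\D_{r_0}$. The orbits of the points of $X_{f'}$ meet $\D_{r_0}$ only at $0$.

Define $\Theta$ on $\D_{r_0}$ by
\begin{equation}\label{Theta}
g_1(\Theta(z))=\lambda^n\,\chi\bigl(h^{-1}(f'(z))\bigr),
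\end{equation}
where $\lambda$ and $\chi$ are those of $f$. The right side is a quasiconformal embedding evaluated at $z^2$, and it equals $\omega_1=g_1(0)$ at $z=0$. So $\Theta$ is an odd quasiconformal embedding whose dilatation tends to $1$. For each fixed $\rho>0$, the sets $\Theta(\D_\rho)$ exhaust $\C$ as $n\to\infty$.

Let $\widehat\Theta$ be a $\kappa'$-quasiconformal homeomorphism of $\C$ that agrees with $\Theta$ on $\D_{r_1}$. Let $\mc K$ be the family of components of the sets $(g_1\circ\widehat\Theta)^{-1}(V)$, for $V\in\mc H_f$. Since all pairs in $\mc H_f$ are $b$-safe, every pair in $\mc K$ has a guard of cost at most $b+\eps$ avoiding $\{0,\infty\}$.

\textbf{Claim.} \emph{If a Fatou component $W$ of $f'$ meets $\D_{r_2}$ and $f'(W)$ is $r$-free, then $W\subset\D_{r_1}$ and $W\in\mc K$.}

Indeed, $h^{-1}(f'(W))$ is a Fatou component of $f$, by Lemma \ref{lem-pert}(4). It meets $f(\D_{2r_2})$, so it lies in $f(\D_{r_1/2})$. Hence $W\subset\D_{r_1}$. The map $\lambda^n\chi$ sends $h^{-1}(f'(W))$ onto a member of $\mc H_f$. So \eqref{Theta} gives the claim.

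\textbf{Step 2.} \emph{The map $f'$ is $(b+2\eps)$-good.} Let $\{W,W'\}$ be a pair of Fatou components of $f'$. If both are $r$-free, the pair is the image under $h$ of a pair for $f$. Then Lemmas \ref{lem-pert}(2) and \ref{lem-guard}(3) give the required guard.

Otherwise, let $j\ge0$ be the last time at which one of $W_j=(f')^j(W)$ and $W_j'=(f')^j(W')$ meets $\D_r$. Say that $W_j$ does. Then $f'(W_j)$ and $f'(W_j')$ are $r$-free, so $W_j\in\mc K$ by the claim.

If $W_j'$ meets $\D_{r_2}$, then $W_j'\in\mc K$ too. In that case Lemma \ref{lem-loc}, applied to $\mc K$, gives a guard for $\{W_j,W_j'\}$ with domain in $\D_{r_2}\sm\{0\}$. If $W_j'$ misses $\D_{r_2}$, we apply the lemma to $\{W_j,W_j\}$, and regard the result as a guard of type (II) for $\{W_j,W_j'\}$. In both cases the cost is at most $b+2\eps$.

The disk $\D_{r_2}$ contains no critical value of $(f')^j$. So this guard lifts to a guard for $\{W,W'\}$, whose domain $N$ satisfies
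\begin{equation}\label{lifted}
(f')^j(N)\subset\D_{r_2}\sm\{0\}.
\end{equation}
In particular $N$ avoids $X_{f'}$ and $\infty$. So $f'$ is $(b+2\eps)$-good.

The orbit of $f'(0)$ is the image under $h$ of the orbit of $y_n(\omega_1)$. If $k=1$, it meets $O$ for large $n$, and we are done.

\textbf{Step 3.} \emph{The new tower.} Let $k\ge2$. The tower $(g_2,\dots,g_k)$ has critical values $u_2,\dots,u_k$ with $g_1(u_i)=\omega_i$. They are distinct and nonzero, because the $\omega_i$ are distinct. The points $z_i=\Theta^{-1}(u_i)$ are nonzero and tend to $0$ as $n\to\infty$. By \eqref{Theta},
\[
f'(z_i)=h(y_n(\omega_i)).
\]
So the orbit of $f'(z_i)$ misses $\D_{r_0}$ and ends at $p$. For $i=k$ it meets $O$.

Let $\sigma$ be the branch of $\Phi_{f'}^{-1}$ on $\D_{r_0}$ with $\sigma(0)=\zeta_{f'}$. Let $\widehat\sigma$ be a $\kappa'$-quasiconformal homeomorphism of $\C$ that agrees with $\sigma$ on $\D_{r_1}$. Deform the tower $(g_2,\dots,g_k)$ by $\Xi=\widehat\sigma\circ\widehat\Theta^{-1}$. The new critical values are the distinct points $\sigma(z_i)$. They are admissible for $f'$, since $z_i$ is not postcritical. The track of the last one meets $O$.

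\textbf{Step 4.} \emph{Every pair $\{V,V'\}$ in $\mc H_{f'}$ is $b'$-safe for the new tower.} There are three cases.

\textbf{Case 1:} \emph{One member is not contained in $\sigma(\D_r)$.} Apply Lemma \ref{lem-plane} to $f'$, and localize at $\zeta_{f'}$. This gives a guard of cost at most $b+4\eps$ that avoids $\infty$ and a disk around $\zeta_{f'}$. The radius of this disk does not depend on $n$ or on the pair. For large $n$ the disk contains all the points $\sigma(z_i)$, so \eqref{safe} applies.

In the remaining cases, $V=\sigma(W)$ and $V'=\sigma(W')$ for Fatou components $W,W'\subset\D_r$ of $f'$.

\textbf{Case 2:} \emph{Both $f'(W)$ and $f'(W')$ are $r$-free.} By the claim, $W,W'\in\mc K$. So $\{\Xi^{-1}(V),\Xi^{-1}(V')\}$ consists of components of $g_1$-preimages of members of $\mc H_f$. This pair is $b$-safe for $(g_2,\dots,g_k)$. The dilatation of $\Xi$ is at most $\kappa(\eps)$, so $\{V,V'\}$ is $(b+\eps)$-safe.

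\textbf{Case 3:} \emph{One of $f'(W)$ and $f'(W')$ is not $r$-free.} Then $j\ge1$ in Step 2. By \eqref{lifted}, the guard constructed there avoids all the points $z_i$, as well as $0$ and $\infty$. It encloses a subset of $\D_r$. By Lemma \ref{lem-guard}(4), we can shrink it into $\D_{r_2}$ at a total cost of at most $b+3\eps$. Its image under $\sigma$ is a guard for $\{V,V'\}$ avoiding $\infty$ and all the points $\sigma(z_i)$. So \eqref{safe} applies again.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

Let $\mc B_f$ be the basin of the cycle of $\infty$. For a spherical disk $O$, let $O^*$ be the closed concentric disk of half the radius. Put
\[
\mc U_O=\{f\in\ol{\mc M}:\ O^*\subset\mc B_f\ \text{ or the orbit of $0$ meets $O$}\}.
\]
This set is open in $\ol{\mc M}$. We let $O$ range over the countably many disks with rational center and radius. If $f$ lies in every $\mc U_O$, then the orbit of $0$ is dense in $J_f$. Since $J_f$ is perfect, this gives $\omega(0)=J_f$.

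\subsection{Carpets with a round model}

\begin{proof}[Proof of Theorem \ref{thm-round}]
Let $\mc G$ be the set of maps in $\mc M$ that are $b$-good for some $b<\beta$. It contains $f_0$.

We first show that each $\mc U_O$ is dense in $\ol{\mc G}$. Let $f\in\mc G$ be $b$-good with $b<\beta$. If $O^*\not\subset\mc B_f$, then either $O$ meets $J_f$, or $O$ lies in one Fatou component. The latter is impossible, since $F_f=\mc B_f$. So Proposition \ref{prop-start} gives a $(b_0,O)$-adapted tower of some length $k$, with $b<b_0<\beta$. Choose $b_0<b_1<\dots<b_k<\beta$, and apply Proposition \ref{prop-step} $k$ times. We obtain maps in $\mc G$ arbitrarily close to $f$ for which the orbit of $0$ meets $O$.

By Baire's theorem, a residual set of maps $f\in\ol{\mc G}$ satisfies (2). An isolated point of $\ol{\mc G}$ would belong to this set and be postcritically finite, which is absurd. So the residual set is uncountable. Its maps satisfy (3) by Lemma \ref{lem-carpet}.

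It remains to prove (1) for every $f\in\ol{\mc G}$. Let $f_n\in\mc G$ tend to $f$. By Lemma \ref{lem-guard}(1), the Fatou components of $f_n$ are $K$-quasidisks with pairwise moduli at least $3M/e>M$.

Let $W$ be a Fatou component of $f$. It lies in $\mc B_f$. So there are Fatou components $W_n$ of $f_n$ which contain any given compact subset of $W$ for large $n$. They omit the graphs $\Gamma$ of the maps $f_n$. Hence a subsequence converges to a $K$-quasidisk $W_\infty\supset W$. By Hurwitz's theorem, the iterates of $f$ omit $\Gamma$ on $W_\infty$, so they form a normal family there. Thus $W_\infty=W$.

If $W'\ne W$ is another Fatou component, then $W_n'\ne W_n$ for large $n$. The bound on the modulus passes to the limit. So the Fatou components of $f$ are $K$-quasidisks with disjoint closures and pairwise moduli at least $M$. Disjoint uniform quasidisks have diameters tending to zero, so $J_f$ is a carpet. A lower bound on the moduli gives uniform relative separation \cite[Lemma 2.1]{QYZ19}. Bonk's theorem now provides the round model.
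\end{proof}

\subsection{Carpets without a round model}

\begin{lema}[An obstruction]\label{lem-obstruction}
Let $f\in\ol{\mc M}$, and suppose that the orbit of $0$ misses $\ol U$. Suppose that there are Fatou components $V_n$ with
\[
\dist_\sigma(f(0),V_n)/\diam_\sigma V_n\to0 .
\]
Then $J_f$ is not quasisymmetrically equivalent to a round carpet.
\end{lema}

\begin{proof}
Suppose that it is. A quasisymmetric embedding of a round carpet into $\EC$ extends to a quasisymmetric homeomorphism of $\EC$ \cite[Proposition 5.1]{Bon11}. So some quasisymmetric homeomorphism $H$ of $\EC$ maps every Fatou component onto a round disk.

The point $f(0)$ lies on no peripheral circle, so the $V_n$ shrink to $f(0)$. For large $n$, the set $f^{-1}(V_n)$ consists of two Fatou components $W_n$ and $-W_n$, and $\dist(0,W_n)/\diam W_n\to0$. Choose $s_n$ with $\dist(0,W_n)=o(s_n)$ and $s_n=o(\diam W_n)$.

The exterior of $V_n$ is a uniform quasidisk containing $f(0)$. So it contains a disk of radius comparable to $s_n^2$ within distance $O(s_n^2)$ of $f(0)$. Pulling back, we find a disk $D_n$ of radius comparable to $s_n$, within distance $O(s_n)$ of $0$, and disjoint from $\pm W_n$.

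Apply $H$, and rescale about $H(0)$ so that $H(D_n)$ has diameter $1$. By quasisymmetry, $H(D_n)$ contains a disk of definite radius at bounded distance from the origin. The sets $H(\pm W_n)$ are disjoint round disks. Their radii tend to infinity, and their distances to the origin tend to zero. So along a subsequence they converge to complementary half-planes. This leaves no room for $H(D_n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonround}]
Since $\mc G\subset\mc M$, it suffices to show that a residual set of maps in $\ol{\mc M}$ has the stated properties. We exhibit three countable families of open dense subsets of $\ol{\mc M}$.

First, each $\mc U_O$ is dense. If $f\in\mc M$ and $O$ meets $J_f$, we apply Lemma \ref{lem-pert} to an admissible point whose track meets $O$.

Second, for each $j$ the condition $f^j(0)\notin\ol U$ is open, and it holds on $\mc M$.

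Third, for each rational $t>0$ consider the following open condition: some continuum $E\subset\mc B_f$ satisfies $\dist_\sigma(f(0),E)<t\diam_\sigma E$. To see that it is dense, let $f\in\mc M$. Choose a Fatou component close to $p$, and let $V$ be its copy in the linearizing coordinate. Choose an admissible $\omega$ for which $\dist(\omega,V)/\diam V$ is very small. The Fatou components $V_n=\chi^{-1}(\lambda^{-n}V)$ are $r$-free for some $r>0$ independent of the large integer $n$. By Lemma \ref{lem-pert}, $h_n(V_n)$ is a Fatou component of $f_n$, and $f_n(0)=h_n(y_n(\omega))$. The maps $h_n$ are uniformly quasisymmetric, so $f_n$ satisfies the condition.

A map that lies in all these sets satisfies $\omega(0)=J_f$. By Lemma \ref{lem-carpet}, it satisfies (3) and its Julia set is a carpet. By Lemma \ref{lem-obstruction}, this carpet has no round model.
\end{proof}

\begin{thebibliography}{BLM16}

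\bibitem[Bon11]{Bon11} M. Bonk, \emph{Uniformization of Sierpi\'nski carpets in the plane}, Invent. Math. \textbf{186} (2011), 559--665.

\bibitem[BLM16]{BLM16} M. Bonk, M. Lyubich and S. Merenkov, \emph{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. \textbf{301} (2016), 383--422.

\bibitem[CJY94]{CJY94} L. Carleson, P. W. Jones and J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. \textbf{25} (1994), 1--30.

\bibitem[DH93]{DH93} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[LN26]{LN26} Y. Luo and D. Ntalampekos, \emph{Uniformization of Julia sets of geometrically finite rational maps}, arXiv:2610.21945.

\bibitem[Ma\~n93]{Man93} R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 1--11.

\bibitem[MR07]{MR07} D. E. Marshall and S. Rohde, \emph{Convergence of a variant of the zipper algorithm for conformal mapping}, SIAM J. Numer. Anal. \textbf{45} (2007), 2577--2609.

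\bibitem[McM87]{McM87} C. T. McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. \textbf{125} (1987), 467--493.

\bibitem[Mih11]{Mih11} N. Mihalache, \emph{Julia and John revisited}, Fund. Math. \textbf{215} (2011), 67--86.

\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.

\bibitem[Nta25]{Nta25} D. Ntalampekos, \emph{Quasiconformal characterization of Schottky sets}, arXiv:2507.22658.

\bibitem[PRS03]{PRS03} F. Przytycki, J. Rivera-Letelier and S. Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. \textbf{151} (2003), 29--63.

\bibitem[QYY18]{QYY18} W. Qiu, F. Yang and Y. Yin, \emph{Quasisymmetric geometry of the Julia sets of McMullen maps}, Sci. China Math. \textbf{61} (2018), 2283--2298.

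\bibitem[QYZ19]{QYZ19} W. Qiu, F. Yang and J. Zeng, \emph{Quasisymmetric geometry of Sierpi\'nski carpet Julia sets}, Fund. Math. \textbf{244} (2019), 73--107; arXiv:1403.2297.

\bibitem[Ric66]{Ric66} S. Rickman, \emph{Characterization of quasiconformal arcs}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{395} (1966).

\bibitem[Riv05]{Riv05} J. Rivera-Letelier, \emph{Wild recurrent critical points}, J. London Math. Soc. \textbf{72} (2005), 305--326.

\bibitem[Shi98]{Shi98} M. Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. \textbf{147} (1998), 225--267.

\bibitem[S\l o91]{Slo91} Z. S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

\end{thebibliography}

\end{document}
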